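\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathbb{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{open}[theorem]{Open Problem}
\numberwithin{equation}{section}

\title{Ample generics for $\aleph_0$-categorical posets and semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A countable structure $M$ has ample generics if, for every $n$, the action of $\Aut M$ on $(\Aut M)^n$ by simultaneous conjugation has a comeagre orbit. We show that the random poset has ample generics, answering a question of Truss, and that the same holds for the universal homogeneous semilattice. In the other direction, we show that an $\aleph_0$-categorical structure which interprets an infinite chain does not even have a generic pair of automorphisms. This settles the $\aleph_0$-categorical case of a question of Kwiatkowska and Malicki on extremely amenable groups. As a corollary, we determine the infinite homogeneous posets and semilattices that have ample generics.
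\end{abstract}

\maketitle

\section{Introduction}

Generic automorphisms bring Baire category to bear on model theory. Let $M$ be a countable structure and give $G=\Aut M$ the topology of pointwise convergence. The \emph{class} of a tuple $(g_1,\dots,g_n)\in G^n$ is its orbit under simultaneous conjugation, and the tuple is \emph{generic} if its class is comeagre in $G^n$. If there is a generic $n$-tuple for every $n\geq 1$, then $M$ (or $G$) has \emph{ample generics}. The notion comes from work of Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}. It was developed by Kechris and Rosendal \cite{KR}, who showed that it implies both the small index property and automatic continuity.

We are concerned with $\aleph_0$-categorical structures, which we approach through the following theorem (RNT); see \cite[Theorem 7.3.1]{Hodges}.

\begin{theorem}[Ryll-Nardzewski Theorem]
A countable structure $M$ is $\aleph_0$-categorical exactly when, for every $n\geq1$, the set $M^n$ is a union of finitely many orbits of $\Aut M$.
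\end{theorem}

A structure is \emph{homogeneous} if each isomorphism between finitely generated substructures is the restriction of an automorphism. The usual way to obtain ample generics for such a structure is to extend finitely many partial automorphisms to automorphisms of a finite substructure, as Hrushovski did for graphs \cite{Hr}. This is impossible in the presence of an order, since a map taking $x$ to some $y>x$ must have an infinite orbit. Nevertheless, Kuske and Truss \cite{KT} proved that the \emph{random poset}, the Fra\"iss\'e limit of the finite posets, has a generic automorphism. Truss asked whether it has a generic pair \cite{Truss}; see also \cite{KT}.

Most results on ordered structures point to a negative answer. Hodkinson showed that $(\Q,<)$ has no generic pair (see \cite{Truss}). The same was proved by Slutsky for the ordered rational Urysohn space \cite{Slutsky}, by Kwiatkowska and Malicki for many other linearly ordered Fra\"iss\'e limits \cite{KM}, and by Kaplan, Rzepecki and Siniora for the universal homogeneous meet-tree \cite{KRS}. A negative answer for the random poset itself was announced in the preprint \cite{KP}, although to our knowledge its authors later reported a gap in the proof. On the positive side, Kwiatkowska proved that the countable atomless Boolean algebra has ample generics \cite{Kw}. Kwiatkowska and Malicki \cite{KM} asked whether a non-trivial automorphism group can be extremely amenable and have ample generics. Such a group would preserve a linear order. Their question is recorded as open in \cite{BHJN}.

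Our arguments have parallels with the \emph{pivots} of Gould and Quinn-Gregson \cite{GQ}. In their study of $\aleph_0$-categorical semigroups, a subset is \emph{relatively characteristic} if it is preserved by all automorphisms fixing some finite tuple, called its pivot. Two features of this notion matter here. First, in their pivoted systems the type of the finite pivot determines the isomorphism type of a possibly infinite subsemigroup. Second, by the RNT, a given pivot supports only finitely many subsets. The first feature has an analogue in our construction of generic tuples with infinite orbits, and the second in our obstruction to generic pairs.

In Section~\ref{sec:pivots} we define pivots for posets and semilattices carrying an action of a free group, and reduce the existence of ample generics to the existence of enough pivots. In Section~\ref{sec:building} we build these pivots from finite Boolean algebras of sets. The main result, Theorem~\ref{thm:ample}, shows that the random poset and the universal homogeneous semilattice have ample generics. In particular, Truss's question has a positive answer, contrary to the statement announced in \cite{KP}. In Section~\ref{sec:cuts} we count relatively characteristic cuts, and obtain an obstruction to generic pairs that applies to every $\aleph_0$-categorical structure (Theorem~\ref{thm:meagre}). Finally, in Section~\ref{sec:classify} we answer the question of Kwiatkowska and Malicki for $\aleph_0$-categorical structures, leaving the general case open. We also show that an $\aleph_0$-categorical NIP structure with a generic pair is stable, and classify the infinite homogeneous posets and semilattices with ample generics.

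Maps are written on the right of their arguments. Semilattices are meet semilattices with their natural order, and a \emph{chain} is a linearly ordered set.

\section{Pivots and amalgamation}\label{sec:pivots}

We treat posets and semilattices together. In this section and the next, `structure' means either `poset' throughout or `semilattice' throughout, and the empty structure is allowed. Embeddings preserve and reflect the order in both cases, and finitely generated structures are finite. We write $\U$ for the Fra\"iss\'e limit of the finite structures. A power set $\mathcal P(\Omega)$ is a structure under $\subseteq$ or $\cap$, respectively.

A \emph{filter} of a structure is a possibly empty subset that is closed upwards and, in the case of semilattices, closed under meets. The \emph{principal} filters are the sets $\{y:y\geq x\}$. The following is immediate from the definitions.

\begin{lemma}\label{lem:filters}
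Let $A$ be a structure.
\begin{enumerate}
\item If $P$ is a filter of a substructure $C$ of $A$, then the upward closure of $P$ in $A$ is a filter of $A$ whose intersection with $C$ is $P$.
\item If $(P_\omega)_{\omega\in\Omega}$ is a family of filters of $A$ which includes every principal filter, then $x\mapsto\{\omega:x\in P_\omega\}$ embeds $A$ in $\mathcal P(\Omega)$.
\end{enumerate}
\end{lemma}

Fix $n\geq1$. Let $F$ be the free group of rank $n$, and let $\Sigma$ consist of its free generators and their inverses. A \emph{system} is a structure $A$ together with isomorphisms $p_s$ $(s\in\Sigma)$ between substructures of $A$, such that $p_{s^{-1}}=p_s^{-1}$. An \emph{embedding of systems} is an embedding $\phi$ of structures such that, whenever $xp_s$ is defined, $(x\phi)p_s$ is defined and equals $(xp_s)\phi$.

A system in which each $p_s$ is defined everywhere is a structure on which $F$ acts by automorphisms. We call it an \emph{$F$-structure}, and write $xs$ for $xp_s$. Any substructure $B$ of an $F$-structure is regarded as a system, with $xp_s=xs$ whenever both $x$ and $xs$ lie in $B$. By the homogeneity of $\U$, every finite system embeds in an $F$-structure.

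We use the following criterion, which for $n=1$ is also due to Ivanov \cite{Ivanov}.

\begin{theorem}[{\cite[Theorem 6.2]{KR}}]\label{thm:KR}
The structure $\U$ has a generic $n$-tuple of automorphisms if and only if the following hold:
\begin{enumerate}
\item any two finite systems embed in a common finite system;
\item each finite system $A$ has an embedding $\alpha$ into a finite system $B$ such that, for any embeddings $\beta_i:B\to A_i$ $(i=1,2)$ into finite systems, there are embeddings $\gamma_i:A_i\to D$ into a finite system with $\alpha\beta_1\gamma_1=\alpha\beta_2\gamma_2$.
\end{enumerate}
\end{theorem}

For $F$-structures, amalgamation presents no difficulty.

\begin{lemma}\label{lem:amalg}
Let $\beta_i:N_0\to N_i$ $(i=1,2)$ be embeddings of $F$-structures. Then there are embeddings $\gamma_i:N_i\to N$ of $F$-structures with $\beta_1\gamma_1=\beta_2\gamma_2$.
\end{lemma}

\begin{proof}
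Let $\Xi$ be the set of pairs $(P_1,P_2)$, where $P_i$ is a filter of $N_i$ and $P_1\beta_1^{-1}=P_2\beta_2^{-1}$. The group $F$ acts on $\Xi$, and hence on $N=\mathcal P(\Xi)$. For $x\in N_i$ put
\[x\gamma_i=\{(P_1,P_2)\in\Xi:x\in P_i\}.\]
By Lemma~\ref{lem:filters}(1), every filter of $N_i$ is the $i$th coordinate of a member of $\Xi$. Hence $\gamma_i$ is an embedding by Lemma~\ref{lem:filters}(2). It commutes with the action of $F$, and $\beta_1\gamma_1=\beta_2\gamma_2$ by the definition of $\Xi$.
\end{proof}

The difficulty with finite systems is that two extensions of $B$ may order the orbits of its elements differently. We therefore look for finite systems that determine the isomorphism type of everything they generate.

\begin{definition}
A finite substructure $B$ of an $F$-structure $B^*$ is a \emph{pivot} for $B^*$ if every embedding of the system $B$ in an $F$-structure $N$ extends to an embedding $B^*\to N$ of $F$-structures.
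\end{definition}

\begin{proposition}\label{prop:criterion}
If every finite system embeds in a pivot, then $\U$ has a generic $n$-tuple of automorphisms.
\end{proposition}

\begin{proof}
Let $B$ be a pivot for $B^*$, and let $\beta_i:B\to A_i$ $(i=1,2)$ be embeddings into finite systems. Embed $A_i$ in an $F$-structure $N_i$. The composite $B\to N_i$ extends to $B^*$, so Lemma~\ref{lem:amalg} embeds $N_1$ and $N_2$ in an $F$-structure $N$ by maps agreeing on $B^*$. Let $D$ be the substructure of $N$ generated by the images of $A_1$ and $A_2$. Then $D$ is a finite system, and the maps $A_i\to D$ are embeddings of systems that agree on $B$. This gives condition (2) of Theorem~\ref{thm:KR}. Condition (1) is the case $B=B^*=\emptyset$.
\end{proof}

\section{Building pivots: the random poset and the universal semilattice}\label{sec:building}

Fix a finite system $A$. We represent its elements by sets of reduced words recognised by a finite automaton. The study of such subsets of free groups goes back to Benois \cite{Benois}, and automata on free groups appear in Doucha's work on generic actions on the Cantor space \cite{Doucha}, which extends \cite{Kw}. Here unions and complements are not available as operations, and we replace them by an interpolation property (Lemma~\ref{lem:interp}).

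Let $I$ be the finite set of filters of $A$. For $P\in I$ and $s\in\Sigma$, let $P\cdot s$ be the upward closure of $(P\cap\dom p_s)p_s$. By Lemma~\ref{lem:filters}(1) we have $P\cdot s\in I$ and
\begin{equation}\label{eq:step}
x\in P\iff xp_s\in P\cdot s\qquad(x\in\dom p_s).
\end{equation}
If $w\in F$ has reduced form $s_1\cdots s_k$, put $P\cdot w=(\cdots(P\cdot s_1)\cdots)\cdot s_k$, with $P\cdot1=P$. This need not be an action of $F$, but $P\cdot(wv)=(P\cdot w)\cdot v$ whenever there is no cancellation in the product $wv$.

Let $\Omega=I\times F$, with $F$ acting by $(P,w)v=(P,wv)$. Then $\mathcal P(\Omega)$ is an $F$-structure. For $x\in A$ put
\[\widehat x=\{(P,w)\in\Omega:x\in P\cdot w\}.\]

\begin{lemma}\label{lem:rep}
The map $x\mapsto\widehat x$ is an embedding of systems $A\to\mathcal P(\Omega)$.
\end{lemma}

\begin{proof}
It is an embedding of structures by Lemma~\ref{lem:filters}(2). For $x\in\dom p_s$, the required equality $\widehat xs=\widehat{xp_s}$ says that
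\[x\in P\cdot w\iff xp_s\in P\cdot(ws)\qquad(P\in I,\ w\in F).\]
If $w$ does not end in $s^{-1}$, then $P\cdot(ws)=(P\cdot w)\cdot s$ and we apply \eqref{eq:step}. Otherwise $P\cdot w=(P\cdot(ws))\cdot s^{-1}$, and we apply \eqref{eq:step} to the letter $s^{-1}$ and the element $xp_s$.
\end{proof}

Let $\ell(w)$ be the last letter of the reduced form of $w$, with $\ell(1)=1$. The \emph{colour} of $(P,w)\in\Omega$ is the triple $(P,\,P\cdot w,\,\ell(w))$. There are finitely many colours, so the unions of colour classes form a finite Boolean algebra $\B$ of subsets of $\Omega$. For $s\in\Sigma$ put
\[C_s=\{w\in F:\ell(w)=s\},\qquad\Omega_s=I\times C_s.\]
Then $\B$ contains each $\widehat x$, each $\Omega_s$, and each singleton $\{(P,1)\}$. For $v\in F$ write $\B v=\{Xv:X\in\B\}$. For $T\subseteq F$, let $\B[T]$ be the Boolean algebra generated by all $\B v$ with $v\in T$.

\begin{example}
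If $A$ is empty then $\Omega$ may be identified with $F$, and the atoms of $\B$ are $\{1\}$ and the sets $C_s$. In the system $\B$, the map $p_s$ takes $F\setminus C_{s^{-1}}$ to its proper subset $C_s$. This is the familiar ping-pong configuration.
\end{example}

\begin{lemma}\label{lem:local}
Let $s\in\Sigma$.
\begin{enumerate}
\item If $X\in\B[F\setminus C_s]$, then $X\cap\Omega_s\in\B$.
\item If $X\in\B[C_s]$, then $X\setminus\Omega_s\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Omega_s\in\B$, the sets $X$ satisfying either conclusion form a Boolean algebra. We may therefore assume that $X=X_0v$, where $X_0\in\B$, with $v\notin C_s$ in (1) and $v\in C_s$ in (2).

Let $(P,w)$ range over $\Omega_s$ in (1), and over its complement in (2). Exactly one of $v,w$ lies in $C_s$, so there is no cancellation in $wv^{-1}$. Thus $P\cdot(wv^{-1})=(P\cdot w)\cdot v^{-1}$, while $\ell(wv^{-1})$ is $\ell(v^{-1})$ if $v\neq1$ and is $\ell(w)$ if $v=1$. Hence the colour of $(P,w)$ determines that of $(P,wv^{-1})$, and so determines whether $(P,w)\in X_0v$.
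\end{proof}

We regard $F$ as a tree with edges $\{v,sv\}$, for $v\in F$ and $s\in\Sigma$. Right multiplications are automorphisms of this tree. Deleting the edge $\{1,s\}$ leaves the two components $F\setminus C_s$ and $C_s$, and
\begin{equation}\label{eq:halves}
(F\setminus C_s)s^{-1}=C_{s^{-1}}.
\end{equation}

\begin{lemma}\label{lem:interp}
Let $\{v,v'\}$ be an edge, and let $T\ni v$ and $T'\ni v'$ be the components left on deleting it. If $X\in\B[T]$, $Y\in\B[T']$ and $X\subseteq Y$, then $X\subseteq Z\subseteq Y$ for some $Z\in\B v\cap\B v'$.
\end{lemma}

\begin{proof}
Translating by $v^{-1}$, we may assume that $v=1$ and $v'=s$, so that $T'=C_s$. Put
\[Z=(X\cap\Omega_s)\cup(Y\setminus\Omega_s).\]
Then $X\subseteq Z\subseteq Y$, and $Z\in\B$ by Lemma~\ref{lem:local}. By \eqref{eq:halves} we have $Xs^{-1}\in\B[C_{s^{-1}}]$, $Ys^{-1}\in\B[F\setminus C_{s^{-1}}]$ and
\[Zs^{-1}=(Xs^{-1}\setminus\Omega_{s^{-1}})\cup(Ys^{-1}\cap\Omega_{s^{-1}}).\]
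Lemma~\ref{lem:local} for the letter $s^{-1}$ now gives $Zs^{-1}\in\B$, that is, $Z\in\B s$.
\end{proof}

Write $\B F=\bigcup_{v\in F}\B v$, and let $\B^*$ be the substructure of $\mathcal P(\Omega)$ that it generates. For posets $\B^*=\B F$. For semilattices $\B^*$ consists of the sets $X_1\cap\dots\cap X_m$ with $m\geq1$ and each $X_j\in\B F$.

\begin{proposition}\label{prop:pivot}
The structure $\B$ is a pivot for $\B^*$.
\end{proposition}

\begin{proof}
Let $\phi$ embed the system $\B$ in an $F$-structure $N$. For each $v\in F$ define an embedding of structures $\phi_v:\B v\to N$ by
\[X\phi_v=\big((Xv^{-1})\phi\big)v.\]
These maps agree across edges. Indeed, if $Z\in\B v\cap\B sv$, then $Z_0=Zv^{-1}s^{-1}$ and $Z_0s$ both lie in $\B$, so that
\[Z\phi_{sv}=(Z_0\phi)sv=\big((Z_0s)\phi\big)v=Z\phi_v.\]
We claim that for all $X\in\B v$ and $Y\in\B w$,
\begin{equation}\label{eq:order}
X\subseteq Y\iff X\phi_v\leq Y\phi_w.
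\end{equation}

($\Rightarrow$) We use induction on the distance from $v$ to $w$, the case $v=w$ being clear. Let $v'$ be the neighbour of $v$ on the path to $w$. Lemma~\ref{lem:interp} gives $Z\in\B v\cap\B v'$ with $X\subseteq Z\subseteq Y$, and then
\[X\phi_v\leq Z\phi_v=Z\phi_{v'}\leq Y\phi_w.\]

($\Leftarrow$) Suppose that $X\phi_v\leq Y\phi_w$ but that there is some $\omega=(P,u)\in X\setminus Y$. Both $\{\omega\}$ and $\Omega\setminus\{\omega\}$ lie in $\B u$. By the implication just proved,
\[\{\omega\}\phi_u\leq X\phi_v\leq Y\phi_w\leq(\Omega\setminus\{\omega\})\phi_u.\]
This is impossible, since $\phi_u$ reflects the order.

By \eqref{eq:order}, the union $\overline\phi$ of the maps $\phi_v$ is a well-defined map $\B F\to N$ that preserves and reflects the order. It extends $\phi$, and it commutes with the action of $F$ because $(Xw)\phi_{vw}=(X\phi_v)w$. This completes the proof for posets.

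For semilattices we show further that, for $X_1,\dots,X_m,Y\in\B F$ with $m\geq1$,
\begin{equation}\label{eq:meets}
X_1\cap\dots\cap X_m\subseteq Y\iff X_1\overline\phi\wedge\dots\wedge X_m\overline\phi\leq Y\overline\phi.
\end{equation}

($\Leftarrow$) If $\omega$ lies in every $X_j$ but not in $Y$, then the right-hand side gives $\{\omega\}\overline\phi\leq(\Omega\setminus\{\omega\})\overline\phi$, a contradiction as before.

($\Rightarrow$) Choose a finite subtree $V$ containing vertices $v_1,\dots,v_m,w$ with $X_j\in\B v_j$ and $Y\in\B w$. We use induction on $|V|$. If $|V|=1$ the result holds because $\phi_w$ preserves meets. Otherwise let $v\neq w$ be a leaf of $V$, with neighbour $v'$ in $V$. If no $v_j$ equals $v$, we delete $v$. If some do, let $X\in\B v$ be the intersection of the corresponding sets $X_j$. Then $X\overline\phi$ is the meet of their images, and
\[X\subseteq Y'=Y\cup\bigcup_{v_j\neq v}(\Omega\setminus X_j).\]
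Lemma~\ref{lem:interp} gives $Z\in\B v'$ with $X\subseteq Z\subseteq Y'$. Thus $Z\cap\bigcap_{v_j\neq v}X_j\subseteq Y$. Applying the inductive hypothesis to $V\setminus\{v\}$, we obtain
\[X\overline\phi\wedge\bigwedge_{v_j\neq v}X_j\overline\phi\ \leq\ Z\overline\phi\wedge\bigwedge_{v_j\neq v}X_j\overline\phi\ \leq\ Y\overline\phi,\]
where empty meets and intersections are omitted. This proves \eqref{eq:meets}.

It follows that $\bigcap_jX_j\mapsto\bigwedge_jX_j\overline\phi$ is a well-defined injection $\B^*\to N$. It preserves meets, commutes with the action of $F$ and extends $\phi$, as required.
\end{proof}

\begin{theorem}\label{thm:ample}
The random poset and the universal homogeneous semilattice have ample generics.
\end{theorem}

\begin{proof}
For each $n\geq1$, every finite system embeds in a pivot by Lemma~\ref{lem:rep} and Proposition~\ref{prop:pivot}. Now apply Proposition~\ref{prop:criterion}.
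\end{proof}

Thus a structure homogeneous in a finite relational language can have ample generics even though it has the strict order property, and even though its finite partial automorphisms need not extend to automorphisms of finite substructures. The general consequences of ample generics in \cite{KR} apply to both groups. For example, every homomorphism from the automorphism group of the universal homogeneous semilattice to a separable topological group is continuous.

\section{Relatively characteristic cuts}\label{sec:cuts}

We now show that chains behave in the opposite way, whatever further $\aleph_0$-categorical structure they carry. Throughout this section $M$ is any countable $\aleph_0$-categorical structure and $G=\Aut M$. Let $G_0$ be an open subgroup of $G$ that acts by order automorphisms on a chain $L$, in such a way that the stabiliser of each point of $L$ is open.

\begin{theorem}\label{thm:meagre}
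If $f,g\in G_0$ and $f$ moves some point $a\in L$, then the class of $(f,g)$ is meagre in $G^2$.
\end{theorem}

As in Hodkinson's argument for $\Q$, the aim is to show that no finite amount of information about $f$ and $g$ determines how the orbit of $a$ is ordered. In $\Q$ one may alter a map freely to the right of a finite set. In general this is not possible, and we rely instead on the following three lemmas.

Replacing $L$ by $aG_0$, we assume that $G_0$ is transitive on $L$; in particular, $L$ is countable. A \emph{cut} is a downward closed subset of $L$, and $Y^\downarrow$ denotes the least cut containing $Y\subseteq L$. The cuts are linearly ordered by inclusion and form a closed, hence compact, subspace of $2^L$. Note that the cuts fixed by a given element of $G_0$ form a closed set, and the elements of $G_0$ moving a given cut form an open set.

\begin{lemma}\label{lem:finite}
An open subgroup $H$ of $G_0$ has only finitely many invariant cuts.
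\end{lemma}

\begin{proof}
There is a finite tuple $\underline X$ of $M$ whose stabiliser $\Aut(M;\underline X)$ lies in $H$, so every $H$-invariant cut is relatively characteristic with pivot $\underline X$. Since the stabiliser of $a$ is open, $L$ is an equivariant image of a $G_0$-orbit on some $M^t$. By the RNT, $\Aut(M;\underline X)$ has finitely many orbits on $M^t$, and hence on $L$. Each $H$-invariant cut is a union of these orbits.
\end{proof}

For $H$ open in $G_0$ and $e\in G_0$, let $E(H,e)$ be the set of cuts $X$ such that $X$ or $Xe^{-1}$ is $H$-invariant. It is finite by Lemma~\ref{lem:finite}.

\begin{lemma}\label{lem:move}
Let $H$ be an open subgroup of $G_0$, let $e\in G_0$, and let $\Phi$ be a set of cuts. Suppose that either
\begin{enumerate}
\item $\Phi$ is closed and disjoint from $E(H,e)$; or
\item $\Phi$ is finite and none of its members is fixed by every element of $He$.
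\end{enumerate}
Then some element of $He$ moves every cut in $\Phi$.
\end{lemma}

\begin{proof}
(1) The closed set $\Psi=\Phi\cup\Phi e^{-1}$ contains no $H$-invariant cut. List the $H$-invariant cuts as $\emptyset=X_0\subsetneq\dots\subsetneq X_r=L$, and put
\[\Gamma_i=X_i\setminus X_{i-1},\qquad\Psi_i=\{X\in\Psi:X_{i-1}\subseteq X\subseteq X_i\}.\]
We consider only those $i$ with $\Psi_i\neq\emptyset$. Each member of $\Psi_i$ contains some points of $\Gamma_i$ and omits others. By compactness there are $y_i<z_i$ in $\Gamma_i$ such that every member of $\Psi_i$ contains $y_i$ and omits $z_i$.

For $y\in\Gamma_i$ the cut $(yH)^\downarrow$ is invariant, so it equals $X_i$. Also $\Gamma_i$ has no greatest element, since removing one from $X_i$ would give a further invariant cut. Hence for all $y,z\in\Gamma_i$ there is $k\in H$ with $yk>z$.

We claim that, given closed intervals $J_i\subseteq\Gamma_i$ for any set of these indices, there is $h\in H$ with $J_ih\cap J_i=\emptyset$ for each $i$. We use induction on the number of intervals, starting from none. Let $[y,z]$ be one of them, and choose $k\in H$ with $yk>z$. Enlarge each other $J_i$ to a closed interval $J_i'\subseteq\Gamma_i$ containing $J_ik\cup J_ik^{-1}$. By induction there is $h'\in H$ with $J_i'h'\cap J_i'=\emptyset$ for these $i$. Then both $kh'k$ and $k^{-1}h'k^{-1}$ move each such $J_i$ off itself. If $yh'\geq y$, then
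\[ykh'k\geq yh'k\geq yk>z.\]
If $yh'<y$, then
\[zk^{-1}h'k^{-1}\leq yh'k^{-1}\leq zk^{-1}<y.\]
So one of the two elements also moves $[y,z]$ off itself, proving the claim.

Take $h$ as in the claim for $J_i=[y_i,z_i]$. Suppose that $Xhe=X$ for some $X\in\Phi$. Then $X$ and $Xh=Xe^{-1}$ lie in the same $\Psi_i$. Hence the cut $Xh$ contains $y_i$ and $y_ih$, and omits $z_i$ and $z_ih$. It follows that $J_i$ meets $J_ih$, a contradiction.

(2) For $X\in E(H,e)$, whether $Xh=Xe^{-1}$ holds does not depend on $h\in H$. So every element of $He$ moves every cut in $\Phi\cap E(H,e)$. Now apply (1) to $\Phi\setminus E(H,e)$.
\end{proof}

\begin{lemma}\label{lem:cofinal}
Let $S$ be a non-empty cut that is fixed by $e\in G_0$ and by an open subgroup $H$ of $G_0$. Then there are $e'\in He$ and $b\in S$ such that $\{b(e')^k:k\geq0\}$ is cofinal in $S$.
\end{lemma}

\begin{proof}
For an open subgroup $R$ of $G_0$ fixing $S$, let $c(R)$ be the largest $R$-invariant cut properly contained in $S$. This exists by Lemma~\ref{lem:finite}. If $y\in S\setminus c(R)$, then $yR$ is cofinal in $S$.

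List $M$ as $m_0,m_1,\dots$ and $S$ as $y_0,y_1,\dots$, allowing repetitions. We construct a descending sequence of cosets $H_ke_k$ of open subgroups, and points $b_k\in S\setminus c(H_k)$. Begin with $H_0=H$, $e_0=e$ and any $b_0\in S\setminus c(H)$.

Given $H_k,e_k,b_k$, let $R$ be the stabiliser of $m_k$ in $e_k^{-1}H_ke_k$. Since $b_kH_ke_k$ is cofinal in $S$, we can choose $d\in H_ke_k$ with $b_kd\notin c(R)$. Let $H_{k+1}$ be the subgroup of $H_k$ fixing $b_k$, $m_k$ and $m_kd^{-1}$. Since $b_kdR$ is cofinal in $S$, there is $r\in R$ such that $b_{k+1}=b_kdr$ satisfies
\[b_{k+1}\geq y_k\quad\text{and}\quad b_{k+1}\notin c(H_{k+1}).\]
Put $e_{k+1}=dr$, which lies in $H_ke_k$. Every element of $H_{k+1}e_{k+1}$ maps
\[b_k\mapsto b_{k+1},\qquad m_k\mapsto m_ke_{k+1},\qquad m_kd^{-1}\mapsto m_k.\]
Hence the $e_k$ converge pointwise to an automorphism $e'$ of $M$. As the cosets $H_ke_k$ are closed, $e'$ lies in all of them. Thus $e'\in He$, and the points $b_0(e')^k=b_k$ are cofinal in $S$.
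\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meagre}]
Let $F$ be free of rank two. For $\rho\in G_0^2$ and $w\in F$, let $w^\rho$ be the value of $w$ at $\rho$. The \emph{pattern} of $\rho$ is
\[\{(u,v)\in F^2:au^\rho\leq av^\rho\}.\]
For each $w$ the map $\rho\mapsto aw^\rho$ is locally constant. The pattern is unchanged on conjugating $\rho$ by an element of the stabiliser $V$ of $a$ in $G_0$.

Suppose that the class of $(f,g)$ is not meagre. Since $V$ has countable index in $G$, this class is a countable union of conjugates of the $V$-conjugacy class $O$ of $(f,g)$. So $O$ is not meagre, and its closure has non-empty interior. This interior is $V$-invariant and meets $O$, so it contains $(f,g)$. The pattern is constant on the closure of $O$. Hence there is an open subgroup $H$ of $V$ such that
\begin{equation}\label{eq:pattern}
\text{all pairs in }Hf\times Hg\text{ have the same pattern.}
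\end{equation}

We first find a pair $(f',g')\in Hf\times Hg$ for which $f'$ alone carries some point of $a\langle f',g'\rangle$ cofinally through that orbit. Put $K=\langle H,f,g\rangle$ and $S=(aK)^\downarrow$. Let $\mathcal C$ be the set of cuts $X$ with $a\in X\subsetneq S$. No member of $\mathcal C$ is $K$-invariant.

Let $\mathcal Z$ consist of those $X\in\mathcal C$ that are fixed by every element of $Hf$. Such cuts are fixed by $f$ and by $H$. So $\mathcal Z$ is finite, and $g$ moves each of its members. For $X\in\mathcal Z$ choose $y_X\in L$ such that $X$ contains exactly one of $y_X$ and $y_Xg$. Let $H'$ be the subgroup of $H$ fixing all the $y_X$. Let $\mathcal N$ be the set of cuts that contain exactly one of $y_X$ and $y_Xg$ for some $X\in\mathcal Z$. Then $\mathcal N$ is an open set containing $\mathcal Z$, and every element of $H'g$ moves every cut in $\mathcal N$.

By Lemma~\ref{lem:move}(2), some $f_1\in Hf$ moves every cut in the finite set
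\[\big(E(H',g)\cap\mathcal C\big)\setminus\mathcal Z.\]
The same is then true of every element of $H_1f_1$, for some open subgroup $H_1$ of $H$. By Lemma~\ref{lem:cofinal} there are $f'\in H_1f_1$ and $b\in S$ such that the points $b(f')^k$ $(k\geq0)$ are cofinal in $S$. The set of cuts
\[\Phi=\{X:Xf'=X,\ a\in X,\ b\notin X\}\setminus\mathcal N\]
is closed and lies in $\mathcal C\setminus\mathcal Z$. By the choice of $f'$ it is disjoint from $E(H',g)$. Lemma~\ref{lem:move}(1) now gives $g'\in H'g$ moving every cut in $\Phi$.

Put $\rho'=(f',g')$. The cut $(a\langle f',g'\rangle)^\downarrow$ contains $a$ and is fixed by $f'$ and $g'$. It lies in neither $\mathcal N$ nor $\Phi$, so it contains $b$. Thus $au^{\rho'}\geq b$ for some $u\in F$. Since $a\langle f',g'\rangle\subseteq S$, the points $au^{\rho'}(f')^k$ $(k\geq0)$ are cofinal in $a\langle f',g'\rangle$, as desired.

This last property depends only on the pattern. By \eqref{eq:pattern}, the points
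\[a_k=au^{(f,g)}f^k\qquad(k\geq0)\]
are therefore cofinal in $a\langle f,g\rangle$. This orbit has no greatest element, since such an element would be fixed by $f$ and $g$, whereas $af\neq a$.

Choose an open subgroup $H_2$ of $H$ such that $au^{(f,hg)}=a_0$ for all $h\in H_2$. Given $k$, choose $l$ with $a_kg\leq a_l$. Applying \eqref{eq:pattern} to the pairs $(f,hg)$, we get $a_khg\leq a_l$ for all $h\in H_2$. So the $H_2$-invariant cut $(a_kH_2)^\downarrow$ contains $a_k$ and is bounded above by $a_lg^{-1}$. In particular it omits some $a_j$. There is thus no largest among these cuts, contradicting Lemma~\ref{lem:finite}.
\end{proof}

\section{Classifications: ordered structures, posets and semilattices}\label{sec:classify}

We begin by expressing Theorem~\ref{thm:meagre} in terms of interpretations.

\begin{corollary}\label{cor:chain}
An $\aleph_0$-categorical structure $M$ that interprets an infinite chain, possibly with parameters, has no generic pair of automorphisms.
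\end{corollary}

\begin{proof}
Let $G_0$ be the stabiliser of the parameters. It acts on the chain with open point stabilisers. By the RNT it has finitely many orbits there, so the action is non-trivial. The pairs covered by Theorem~\ref{thm:meagre} therefore form a non-empty open set, which any comeagre class would have to meet.
\end{proof}

For example, this applies to any $\aleph_0$-categorical semigroup whose principal right ideals form an infinite chain.

A topological group is \emph{extremely amenable} if each of its continuous actions on a non-empty compact Hausdorff space has a fixed point.

\begin{corollary}\label{cor:ea}
Let $M$ be an infinite $\aleph_0$-categorical structure with $\Aut M$ extremely amenable. Then every class of pairs of automorphisms is meagre. In particular, $M$ does not have ample generics.
\end{corollary}

\begin{proof}
The group fixes a point in the compact space of linear orders on $M$. Theorem~\ref{thm:meagre}, with $L=M$, deals with all pairs other than $(1,1)$, interchanging the coordinates if necessary. The class of $(1,1)$ is a single point, and $\Aut M$ is not discrete by the RNT.
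\end{proof}

Simon \cite{Simon} proved that an unstable $\aleph_0$-categorical structure with NIP (that is, without the independence property) interprets an infinite chain. Corollary~\ref{cor:chain} therefore gives the following.

\begin{corollary}
An $\aleph_0$-categorical NIP structure with a generic pair of automorphisms is stable.
\end{corollary}

We finish with two classifications. Schmerl \cite{Schmerl} showed that a countable homogeneous poset is an antichain, a disjoint union of copies of $\Q$, a linear sum indexed by $\Q$ of antichains of equal size, or the random poset. By the classification of Droste, Kuske and Truss \cite{DKT}, a countable homogeneous semilattice either is the universal one or has all its principal ideals linearly ordered. All these structures are $\aleph_0$-categorical, being homogeneous and uniformly locally finite in a finite language.

\begin{corollary}
\leavevmode
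\begin{enumerate}
\item A countably infinite homogeneous poset has ample generics if and only if it is an antichain or the random poset.
\item A countably infinite homogeneous semilattice has ample generics if and only if it is the universal homogeneous semilattice.
\end{enumerate}
In all the remaining cases there is no generic pair.
\end{corollary}

\begin{proof}
The infinite symmetric group has ample generics \cite{KR}, and the other positive cases are Theorem~\ref{thm:ample}.

In a disjoint union of copies of $\Q$, the elements comparable with a given one form an infinite chain. In a linear sum of antichains indexed by $\Q$, the antichains are the classes of a definable equivalence relation and form an infinite chain. An infinite homogeneous semilattice has a non-minimal element and a transitive automorphism group, so it has no minimal element. Its principal ideals are therefore infinite, and they are chains unless it is universal. In each case Corollary~\ref{cor:chain} applies.
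\end{proof}

The proof of Theorem~\ref{thm:meagre} uses $\aleph_0$-categoricity only through Lemma~\ref{lem:finite}. We have not been able to dispense with that lemma, and so the following part of the question in \cite{KM} remains.

\begin{open}
Is there a countable structure, necessarily not $\aleph_0$-categorical, whose automorphism group is non-trivial, is extremely amenable and has ample generics?
\end{open}

\end{document}
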